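# Gaussian approximation of regression experiments under unbounded losses: unknown noise and the exact smoothness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Zhou showed that bin medians turn regression with unknown symmetric noise density $h$ into Gaussian regression, for unbounded losses. They require Hölder smoothness $\beta>3/4$ and regularity of $h$, and they retain information $4h(0)^2$ per observation. We construct one randomized transformation, depending only on the sample size, that works for every $\beta>1/2$ and every symmetric $h$. Asymptotically it retains the full Fisher information. Both the exponent and the constant are optimal.

We also determine, for every known density $h$, the smoothness threshold for two-sided equivalence with Gaussian white noise. It depends only on the Sobolev exponent of $\sqrt h$. This removes the moment condition of Grama and Nussbaum and shows that their smoothness condition is necessary up to its endpoint. For Laplace noise, equivalence holds when $\beta>1$ and fails when $\beta<1$.

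## 1. Introduction

### 1.1 Setting

We observe
$$Y_i=f(i/n)+\xi_i,\qquad i=1,\dots,n,$$
where the $\xi_i$ are i.i.d. with density $h$. Let $P_f$ be the law of the data. For $0<J<\infty$, let $Q_{f,J}$ be the law of the white noise model
$$dX(t)=f(t)\,dt+(nJ)^{-1/2}\,dW(t),\qquad 0\le t\le1 .$$

Write $\beta=\underline\beta+\alpha$, with $\underline\beta$ an integer and $0<\alpha\le1$. The class $\mathcal F_\beta(M)$ consists of the functions on $[0,1]$ satisfying
$$\|f^{(j)}\|_\infty\le M\quad(1\le j\le\underline\beta),\qquad |f^{(\underline\beta)}(x)-f^{(\underline\beta)}(y)|\le M|x-y|^\alpha .$$
As in [CZ], no bound is imposed on $f$ itself. All our results remain true if one is added.

The Fisher information is
$$I(h)=\sup\Big\{\frac{(\int\phi'h)^2}{\int\phi^2h}:\ \phi\in C_c^1(\mathbb R),\ \int\phi^2h>0\Big\}\in(0,\infty]. \tag{1}$$
It is finite exactly when $\sqrt h$ belongs to the Sobolev space $H^1(\mathbb R)$, and then $I(h)=\int h'^2/h$; see [H]. Put
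$$r(h)=\sup\{r\ge0:\sqrt h\in H^r(\mathbb R)\},\qquad r_\beta=1+\frac1{2\beta}.$$

For sequences of probability measures, write $P\preceq Q$ if, for all large $n$ and all events $S$,
$$P(S)\le e^{C/\log n}\,Q(S)+Ce^{-c\log^2n}. \tag{2}$$
The constants $C,c>0$ and the threshold for $n$ must not depend on $f$. Write $P\simeq Q$ if $P\preceq Q$ and $Q\preceq P$.

Relation (2) implies that the total variation distance tends to zero. It also controls unbounded losses. Suppose $KP_f\preceq Q_f$ for a Markov kernel $K$. Integrating (2) over level sets gives, for every procedure $\tau$ and every loss with values in $[0,n^D]$,
$$\operatorname{Risk}_{P_f}(\tau\circ K)\le e^{C/\log n}\operatorname{Risk}_{Q_f}(\tau)+Cn^De^{-c\log^2n}.$$
These are the losses considered in [CZ]. When the risk on the right is bounded, as for rate-normalized losses, the additive error is $o(1)$.

### 1.2 Previous results

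**Unknown noise, unbounded losses.** Cai and Zhou [CZ, Theorems 1 and 2] take the medians of $n^{2/3}/\log n$ bins. They prove that the medians are asymptotically equivalent to Gaussian regression with information $4h(0)^2$ per original observation. In their symmetric model they assume:

- $\beta>3/4$;
- $h(0)>0$ and $|h(x)-h(0)|\le Cx^2$ near zero;
- an exponential moment bound for $\log\{h(\xi-a)/h(\xi)\}$.

**Known noise, bounded losses.** Grama and Nussbaum [GN1], combined with Brown and Low [BL], give equivalence of the full data with $Q_{f,I(h)}$ for $\beta>1/2$. They assume that $h>0$ almost everywhere. Their condition (R1) amounts to $r(h)>r_\beta$. Their condition (R2) requires in particular
$$E|(h'/h)(\xi)|^p<\infty\quad\text{for some } p>\frac{2(2\beta+1)}{2\beta-1}. \tag{3}$$
This exponent tends to infinity as $\beta\downarrow1/2$.

**Negative results.** Equivalence is known to fail for $\beta\le1/2$; see [BL, BZ]. Errors whose density jumps at the ends of its support lead to Poisson experiments [MR]. I know of no earlier failure in this model with $\beta>1/2$ and finite Fisher information.

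### 1.3 New results

**Theorem 1 (unknown noise).** Let $T=\lfloor ne^{-\sqrt{\log n}}\rfloor$. There is a Markov kernel $K_n$ from $\mathbb R^n$ to $\mathbb R^T$, depending only on $n$, with the following property. For every symmetric density $h$ there are numbers $I_n(h)\to I(h)$ such that, for every $\beta>1/2$ and $M>0$, uniformly over $f\in\mathcal F_\beta(M)$,
$$K_nP_f\ \simeq\ \bigotimes_{j=1}^TN\Big(f(j/T),\ \frac{T}{nI_n(h)}\Big). \tag{4}$$
For each $R_0$, relation (4) is also uniform over all symmetric $h$ with $\int_{-R_0}^{R_0}h\ge3/4$.

Theorem 1 lowers the exponent of [CZ] from $3/4$ to $1/2$, removes all regularity assumptions on $h$, and replaces $4h(0)^2$ by $I(h)$. Section 3 also shows that the exponent and the constant are optimal.

When $I(h)<\infty$, we have $2h(0)\le\int|h'|\le I(h)^{1/2}$, with equality throughout only for Laplace densities. The gain in information is a factor $\pi/2$ for Gaussian noise and $\pi^2/8$ for Cauchy noise. Our kernel is explicit, but it is randomized and more elaborate than taking medians.

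**Theorem 2 (the threshold for every density).** Let $h$ be any probability density, not necessarily symmetric. Let the parameter set be $\mathcal F_\beta(M)$.

(a) If $\beta>1/2$ and $r(h)>r_\beta$, there are kernels $K_n,K_n'$, depending on $h,\beta,M$, such that
$$K_nP_f\preceq Q_{f,I(h)},\qquad K_n'Q_{f,I(h)}\preceq P_f .$$
The Le Cam distance is $O(n^{-(r/r_\beta-1)/2})$ for every $r<\min\{r(h),2\}$.

(b) If $\beta>1/2$ and $r(h)<r_\beta$, there are no $J\in(0,\infty)$ and kernels $K_n'$ with $\sup_f\|K_n'Q_{f,J}-P_f\|_{TV}\to0$.

(c) If $\beta\le1/2$, there are no $J\in(0,\infty)$ and kernels $K_n$ with $\sup_f\|K_nP_f-Q_{f,J}\|_{TV}\to0$.

For this location model, part (a) removes the positivity and moment assumptions of [GN1] and extends their conclusion to unbounded losses. Part (b) is a converse for each individual density. Part (c) is classical and is included for completeness.

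Define
$$\beta^*(h)=\max\Big\{\frac12,\ \frac1{2(r(h)-1)_+}\Big\},\qquad 1/0=\infty .$$
Equivalence then holds for $\beta>\beta^*(h)$, even with unbounded losses. It fails for $\beta<\beta^*(h)$, even with bounded losses. The endpoint $\beta=\beta^*(h)>1/2$ is not settled here.

The following examples come from the decay of the Fourier transform of $\sqrt h$.

| Noise | $r(h)$ | $\beta^*(h)$ |
|---|---|---|
| Gaussian, logistic, Student, Cauchy | $\infty$ | $1/2$ |
| Laplace | $3/2$ | $1$ |
| $h\propto\exp(-\lvert x\rvert^p)$, $1/2<p<2$ | $p+1/2$ | $\max\{1/2,\,1/(2p-1)\}$ |
| Gamma with shape $a>2$ | $a/2$ | $\max\{1/2,\,1/(a-2)\}$ |

For Gamma noise with shape $4$, equivalence holds for all $\beta>1/2$, whereas (3) alone would require $\beta>3/2$.

The density $h\propto e^{-\max(|x|,1)}$ satisfies the assumptions of [CZ] and has $r(h)=3/2$. For $3/4<\beta<1$, its bin medians are therefore asymptotically Gaussian although the full experiment is not equivalent to white noise.

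### 1.4 Methods and conventions

The positive results use a mean-square version of the dyadic quantile construction of [KMT]. For its use in asymptotic equivalence, see [GN2, BCLZ]. A related construction for partial sums, based on random halving, appears in [W]. Our version has orthogonal errors and needs only four moments. Under symmetry it does not depend on the underlying distribution.

Comparing likelihoods on a coupling space, block by block, and globalizing by sample splitting follows [N, GN1]. Estimating the score under symmetry goes back to adaptive location estimation [S]. The converse combines a selection problem, moment-matching priors as in [LNS], and the argument behind Marchaud's inequality.

Write $L=\log n$. The notation $a\lesssim b$, or $a=O^*(b)$, means $|a|\le CL^Cb$. An event has *overwhelming probability* if its complement has probability at most $Ce^{-cL^2}$. All estimates are for large $n$. We use four elementary facts.

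**(F1)** The relation $\preceq$ is transitive and is preserved by kernels. It holds if $\log(dP/dQ)\le C/L$ with overwhelming $P$-probability.

**(F2)** Suppose $\mathcal L(X\mid U)\preceq Q$ uniformly on an event of overwhelming probability. Then $\mathcal L(U,X)\preceq\mathcal L(U)\otimes Q$. The same holds with both relations reversed. To see this, integrate (2) over $U$.

**(F3)** If $|\mu|^2+T(\sigma^2-1)^2\le L^{-6}$, then $N(\mu,\sigma^2\mathrm{Id}_T)\simeq N(0,\mathrm{Id}_T)$. Indeed, under either law the log likelihood ratio has the form $a_0+\sum_j\{a_1(z_j^2-1)+b_jz_j\}$, with $z_j$ independent standard normal and $|a_0|+Ta_1^2+|b|^2\le CL^{-6}$. Bernstein's inequality and (F1) apply. Likewise, $Q_{f,J}\simeq Q_{\bar f,J}$ if $nJ\|f-\bar f\|_2^2\le L^{-6}$.

**(F4)** Independent $N(\mu_j,1/J)$ observations, $j\le N$, are exactly equivalent to $dX=\bar\mu\,dt+(NJ)^{-1/2}dW$, where $\bar\mu=\mu_j$ on $((j-1)/N,j/N]$. One kernel takes increments, and the other interpolates with Brownian bridges.

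## 2. A local comparison theorem

### 2.1 The coupling

Let $W_2$ be the quadratic Wasserstein distance. We use Rio's theorem [R]; see also [B]. If $U_j$ are independent and centered with $\sum EU_j^2=1$, then
$$W_2^2\Big(\mathcal L\big(\textstyle\sum_j U_j\big),N(0,1)\Big)\le C\sum_jEU_j^4, \tag{5}$$
where $C$ is absolute.

It follows that, for independent random signs $\varepsilon_j$, real numbers $a_j$, and $S=\sum a_j^2$,
$$W_2^2\Big(\mathcal L\big(\textstyle\sum_j a_j\varepsilon_j\big),N(0,1)\Big)\le C\Big\{\sum_ja_j^4+(S-1)^2\Big\}. \tag{6}$$
For $S\ge1/2$, rescale (5) and use the triangle inequality. For $S<1/2$, the left side is at most $S+1\le6(S-1)^2$.

Let $m$ be a power of two. The Haar basis of $\mathbb R^m$ consists of $e_0=m^{-1/2}(1,\dots,1)$ and the vectors
$$e_D=|D|^{-1/2}(1_{D^-}-1_{D^+}),$$
where $D$ is a dyadic interval of length at least two, with halves $D^-$ and $D^+$. Write $|e|$ for the size of the support of $e$, and $X_e=\langle X,e\rangle$.

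Let $X_1,\dots,X_m$ be i.i.d. with mean $0$, variance $1$ and fourth moment $\kappa<\infty$. Take independent uniform variables $U_e$ and set
$$Z_e=\Phi^{-1}\big(F_e(X_e-)+U_e\{F_e(X_e)-F_e(X_e-)\}\big),\qquad Z=\sum_eZ_e\,e .$$
For $e=e_D$, the function $F_e$ is the conditional distribution function of $X_e$ given the multiset $\{X_i:i\in D\}$. This is a permutation distribution. For $e=e_0$ there are two versions.

- In the *general version*, $F_{e_0}$ is the distribution function of $X_{e_0}$.
- In the *symmetric version*, used when $X_1$ is symmetric, it is the conditional distribution function given the multiset $\{|X_i|\}$. This is the distribution function of $m^{-1/2}\sum\varepsilon_i|X_i|$.

In the symmetric version, the randomized map $X\mapsto Z$ does not use the law of $X_1$. It is also unchanged when $X$ is multiplied by a positive constant.

**Lemma 3.** In either version, $Z\sim N(0,\mathrm{Id}_m)$, and for every $v\in\mathbb R^m$,
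$$E\langle v,X-Z\rangle^2\le C\kappa\sum_e\frac{\langle v,e\rangle^2}{|e|}.$$

*Proof.* Process $e_0$ first, and then the $e_D$ in order of nonincreasing length. Just before $D$ is processed, let $\mathcal G$ be generated by the multiset of all the $X_i$, the multisets on both halves of every earlier interval, and the earlier uniforms. All earlier $X_e$ and $Z_e$ are $\mathcal G$-measurable.

Apart from the uniforms, $\mathcal G$ records the multisets on the cells of a partition that has $D$ as a cell. Given $\mathcal G$, the values in $D$ are therefore in uniformly random order. Hence $Z_{e_D}$ is standard normal and independent of $\mathcal G$, and $E[X_{e_D}-Z_{e_D}\mid\mathcal G]=0$. So the $Z_e$ are i.i.d. standard normal, and the errors $X_e-Z_e$ are orthogonal. It remains to prove
$$E(X_e-Z_e)^2\le C\kappa/|e|. \tag{7}$$

Let $e=e_D$ and $l=|D|$. The quantile coupling is $W_2$-optimal. The left side of (7) is thus the expected squared $W_2$ distance between the permutation distribution and $N(0,1)$. Since $W_2^2(\cdot,N(0,1))$ is convex, conditioning on more information can only increase this expectation.

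Condition on the unordered pairs $\{X_j,X_{j+l/2}\}$, $j\in D^-$. Then $X_e$ has the law of $\sum a_j\varepsilon_j$, where $a_j=l^{-1/2}|X_j-X_{j+l/2}|$. The $a_j$ are independent, and
$$E\sum a_j^2=1,\qquad \operatorname{Var}\sum a_j^2\le\sum Ea_j^4\le8\kappa/l .$$
Now (6) gives (7).

For $e_0$, use (5) in the general version. In the symmetric version use (6) with $a_j=m^{-1/2}|X_j|$. ∎

### 2.2 From the coupling to unbounded losses

Let $N\le n$ and let $m$ be a power of two. Cut $\{1,\dots,N\}$ into consecutive blocks of length $m$. Cut the remainder according to the binary expansion of its length. Every block then has dyadic length, and there are at most $N/m+\log_2m$ blocks.

Summing over the Haar bases of all blocks, put $\mathcal E(v)=\sum_e\langle v,e\rangle^2/|e|$. Then
$$\mathcal E(v)\le\Big(\frac Nm+\log_2m\Big)\|v\|_\infty^2+\sum_D\max_{i,j\in D}|v_i-v_j|^2. \tag{8}$$
There are at most $N/l$ intervals $D$ of each dyadic length $l\le m$.

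Let $\nu$ be a probability measure on $\mathbb R$ or on a finite set. Write $\nu s=\int s\,d\nu$, and let $s$ satisfy $\nu s=0$, $\nu s^2=1$ and $\nu s^4=\kappa$. Draw $A_1,\dots,A_N$ independently from $\nu$, and apply Lemma 3 to the $s(A_i)$ independently in each block.

Let $\mathbb P$ be the joint law of $(A,Z)$. Let $K$ be the randomized map $A\mapsto Z$, and let $K'$ be the conditional law of $A$ given $Z$ under $\mathbb P$.

**Proposition 4.** Put $\rho=L^{-5}$. Let $\ell_1,\dots,\ell_N$ be probability densities with respect to $\nu$, and let $v\in\mathbb R^N$. Suppose that

1. $|\log\ell_i|\le\rho$ for all $i$;
2. $\sum_{i\in b}v_i^2\le\rho^2$ for every block $b$;
3. $V:=\sum_i\nu(\log\ell_i-v_is)^2+\kappa\,\mathcal E(v)\le\rho^2$.

Let $P=\bigotimes_i\ell_i\nu$ and $Q=N(v,\mathrm{Id}_N)$. Then $KP\simeq Q$ and $K'Q\simeq P$. Both total variation distances are at most $C\sqrt V+Ce^{-cL^2}$. All constants are absolute.

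*Proof.* Let $\mathbb P_b$ be the factor of $\mathbb P$ on block $b$. Define
$$\Lambda_b=\sum_{i\in b}\log\ell_i(A_i),\qquad \Gamma_b=\sum_{i\in b}(v_iZ_i-v_i^2/2),$$
and the probability measures $P_b=e^{\Lambda_b}\mathbb P_b$ and $Q_b=e^{\Gamma_b}\mathbb P_b$. The two marginals of $\bigotimes P_b$ are $P$ and $KP$. Those of $\bigotimes Q_b$ are $K'Q$ and $Q$. It suffices to compare these two products. By Lemma 3,
$$\sum_b\operatorname{Var}_{\mathbb P}(\Lambda_b-\Gamma_b)\le CV. \tag{9}$$

*Truncation.* Conditions 2 and 3 give $\sum_{i\in b}\nu(\log\ell_i)^2\le4\rho^2$. Since $\nu\ell_i=1$, condition 1 gives $|\nu\log\ell_i|\le\nu(\log\ell_i)^2$. Bernstein's inequality and the Gaussian tail bound show that
$$E_b=\{|\Lambda_b|\le L^{-3},\ |\Gamma_b|\le L^{-3}\}$$
has overwhelming $\mathbb P_b$-probability. Also,
$$\mathbb P_be^{2\Lambda_b}=\prod_{i\in b}\{1+\nu(\ell_i-1)^2\}\le C,\qquad \mathbb P_be^{2\Gamma_b}\le C .$$
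By Cauchy–Schwarz, $E_b$ has overwhelming probability under $P_b$ and $Q_b$ too.

Let $\bar P_b$ and $\bar Q_b$ be these measures conditioned on $E_b$. There are at most $n$ blocks, so conditioning changes each product by at most $Ce^{-cL^2}$ in total variation.

*Concentration.* On $E_b$, the function $D_b=\log(d\bar P_b/d\bar Q_b)$ equals $\Lambda_b-\Gamma_b$ plus a constant, and $|D_b|\le4L^{-3}$. Since $d\bar P_b/d\mathbb P_b\le C$, inequality (9) gives $\sum_b\operatorname{Var}_{\bar P_b}D_b\le CV$.

Let $\mu_b=\bar P_bD_b$. From $\bar P_be^{-D_b}=1$ and $e^x\le1+x+x^2$ for $|x|\le1$, we obtain
$$\mu_b=\log\bar P_be^{-(D_b-\mu_b)}\le\operatorname{Var}_{\bar P_b}D_b .$$
The Kullback–Leibler divergence between the conditioned products is therefore at most $CV$. Pinsker's inequality gives the total variation bound.

Finally, under $\bigotimes\bar P_b$, Bernstein's inequality gives
$$\Pr\Big(\sum_bD_b>1/L\Big)\le\exp\Big(-\frac{cL^{-2}}{V+L^{-4}}\Big)\le e^{-c'L^2}.$$
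Apply (F1). The same argument works with $\bar P_b$ and $\bar Q_b$ interchanged. ∎

## 3. Proof of Theorem 1

Since $\mathcal F_\beta(M)\subset\mathcal F_1(M)$ for $\beta>1$, we may assume $1/2<\beta\le1$. Fix $R_0$ with $\int_{-R_0}^{R_0}h\ge3/4$. Constants in this section depend only on $\beta,M,R_0$. Put
$$k=\lceil L\rceil,\qquad \omega=e^{\sqrt L},\qquad \gamma=n^{-1/4}\omega^{-1/3}.$$
The sequence $\omega$ grows faster than every power of $L$ and more slowly than every positive power of $n$.

Reserve two training sets, $\mathcal T_0=\{i\equiv0\bmod k\}$ and $\mathcal T_1=\{i\equiv1\bmod k\}$. Let $i_1<\dots<i_N$ be the remaining indices. Then $N/n\to1$ and $i_j/n=j/N+O(1/n)$.

**Step 1: a pilot estimate.** For each $i\le n$, let $\hat f_i$ be the unique solution $y$ of
$$\sum_{j\in\mathcal T_0,\ |j-i|\le\omega\sqrt n}\arctan(Y_j-y)=0 .$$
The function $\Psi(y)=E\arctan(y+\xi)$ is odd and increasing, and $\Psi'\ge c$ on $[-1,1]$. Within the window,
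$$|f(j/n)-f(i/n)|\le M(\omega/\sqrt n)^\beta\le\gamma/2 .$$
So each summand has mean at most $-c\gamma$ at $y=f(i/n)+\gamma$, and at least $c\gamma$ at $y=f(i/n)-\gamma$. There are at least $c\omega\sqrt n/k$ summands. By Hoeffding's inequality,
$$\max_i|\hat f_i-f(i/n)|\le\gamma \tag{10}$$
with probability at least $1-2n\exp(-c\omega^{1/3}/k)$, which is overwhelming.

**Step 2: smooth random quantization.** Let $\chi$ be the centered cubic B-spline. It is even, nonnegative and compactly supported, and $\chi''$ is Lipschitz. It satisfies
$$\sum_{a\in\mathbb Z}\chi(x-a)=1,\qquad\sum_{a\in\mathbb Z}a\chi(x-a)=x. \tag{11}$$
Let $\mathcal A=\{-k^2,\dots,k^2\}\cup\{*\}$, with $-*=*$. Define
$$w_a^0(x)=\chi(kx-a)\ \ (a\ne*),\qquad w_*^0=1-\sum_{a\ne*}w_a^0,\qquad w_a=\Big(1-\frac1k\Big)w_a^0+\frac1{k|\mathcal A|}.$$
Then $\sum_aw_a=1$ and $w_{-a}(x)=w_a(-x)$. The functions $1/w_a$, $w_a'$, $w_a''$ and the Lipschitz constant of $w_a''$ are all $O^*(1)$.

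Set
$$p_a=Ew_a(\xi),\qquad d_a=Ew_a'(\xi),\qquad \psi_a=d_a/p_a,\qquad J_n=\sum_ad_a^2/p_a .$$
Here $p_a$ is even in $a$ and $\psi_a$ is odd. We claim that
$$c\le J_n\lesssim1,\qquad J_n\to I(h). \tag{12}$$

The bound $J_n\lesssim1$ is immediate. By oddness, $\phi=\sum_a\psi_aw_a$ has compact support. It satisfies $E\phi'(\xi)=J_n$ and, by Jensen's inequality, $E\phi(\xi)^2\le J_n$. Hence $J_n\le I(h)$ by (1).

Conversely, fix $\phi\in C_c^1$ and put $c_a=\phi(a/k)$, $c_*=0$. By (11), its derivative, and Taylor's formula,
$$\sum_ac_aw_a'\to\phi',\qquad\sum_ac_a^2w_a\to\phi^2$$
uniformly on $\mathbb R$. Cauchy–Schwarz gives $J_n\ge(\sum c_ad_a)^2/\sum c_a^2p_a$. Thus $\liminf J_n\ge I(h)$.

For the uniform lower bound, choose $\phi$ with $|\phi'|\le1$ and $\phi'=1$ on $[-R_0,R_0]$. Then $E\phi'(\xi)\ge1/2$, and the same inequality gives $J_n\ge c$. This proves (12).

**Step 3: estimating the score.** For $\phi=w_a$ and $\phi=w_a'$, estimate $E\phi(\xi)$ by
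$$\frac1{2|\mathcal T_1|}\sum_{i\in\mathcal T_1}\{\phi(Y_i-\hat f_i)+\phi(\hat f_i-Y_i)\}.$$
Call the results $\hat p_a$ and $\hat d_a$. Put $\hat\psi_a=\hat d_a/\hat p_a$ and $\hat J=\sum_a\hat d_a^2/\hat p_a$. The function $\hat\psi$ is exactly odd.

Condition on the data in $\mathcal T_0$ and assume (10). Symmetry of $h$ gives, for $|u|\le\gamma$,
$$\tfrac12E\{\phi(\xi+u)+\phi(-\xi-u)\}=\tfrac12E\{\phi(\xi+u)+\phi(\xi-u)\}=E\phi(\xi)+O^*(\gamma^2).$$
Since $\gamma^2\le n^{-1/2}$, Hoeffding's inequality shows that all $\hat p_a$ and $\hat d_a$ have errors $O^*(n^{-1/2})$ with overwhelming probability. Since $1/\hat p_a\lesssim1$, we then have
$$\max_a|\hat\psi_a-\psi_a|+|\hat J-J_n|\lesssim n^{-1/2}. \tag{13}$$

**Step 4: transforming the remaining data.** Form the blocks of Section 2.2, with $m$ the largest power of two not exceeding $\sqrt n$. For $j$ in a block with first element $j_0$, put $y_j=\hat f_{i_{j_0}}$. Then:

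1. Draw labels $A_j\in\mathcal A$ independently, with probabilities $w_a(Y_{i_j}-y_j)$.
2. In each block, apply the symmetric version of the coupling to $(\hat\psi_{A_j})$, obtaining $Z$.
3. Set $\tilde Y_j=y_j+\hat J^{-1/2}Z_j$.

If $\hat J=0$, let the kernel output zero.

Condition on training data satisfying (10) and (13). Put $u_j=f(i_j/n)-y_j$, so that $|u_j|\le2\gamma$. We apply Proposition 4 with
$$\nu=(p_a),\qquad \ell_j(a)=\frac{Ew_a(\xi+u_j)}{p_a},\qquad s=\frac{\hat\psi}{(\nu\hat\psi^2)^{1/2}},\qquad v_j=\hat J^{1/2}u_j .$$
Under $\nu$, the variable $s$ is symmetric and $\kappa\lesssim1$. By scale invariance, the map in item 2 is exactly the kernel $K$ of the proposition, although $\nu$ is unknown.

Taylor's formula, (12) and (13) give
$$\log\ell_j=u_j\psi+O^*(\gamma^2),\qquad v_js=u_j\psi+O^*(\gamma n^{-1/2}).$$
Thus $|\log\ell_j|\lesssim\gamma$ and $\sum_{j\in b}v_j^2\lesssim m\gamma^2\le\omega^{-2/3}$. Because $y_j$ is constant on blocks, (8) gives
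$$V\lesssim n\gamma^4+\sqrt n\,\gamma^2+\sum_{l\le m,\ l\text{ dyadic}}\frac nl\Big(\frac ln\Big)^{2\beta}\lesssim\omega^{-2/3}+n^{1/2-\beta}.$$
All three conditions hold. Conditionally on the training data, therefore,
$$\mathcal L(\tilde Y)\simeq\bigotimes_{j\le N}N\big(f(i_j/n),1/\hat J\big). \tag{14}$$

**Step 5: the output.** Apply the interpolation of (F4), with $J=\hat J$, to obtain a process $X$. Output
$$T\{X(j/T)-X((j-1)/T)\},\qquad j=1,\dots,T.$$
This completes the definition of $K_n$. It uses none of $h,\beta,M,R_0$.

Under the Gaussian law in (14), the outputs are independent normal variables with means $f(j/T)+O(T^{-\beta})$ and variance $T/(N\hat J)$. Define $I_n(h)=NJ_n/n$, which tends to $I(h)$. We have
$$T(J_n/\hat J-1)^2\lesssim\omega^{-1},\qquad NJ_nT^{-2\beta}\lesssim n^{1-2\beta}\omega^{2\beta}.$$
By (F3) and (F1), the conditional law of the output is $\simeq$ the right side of (4). That law does not depend on the training data, so (F2) proves the theorem. ∎

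**Optimality.** Let $I(h)<\infty$, so that $\|\sqrt{h(\cdot-t)}-\sqrt h\|_2^2\le I(h)t^2/4$.

For $f\equiv0$ and $f\equiv n^{-1/2}$, the Hellinger affinity of the data laws is at least $(1-I(h)/(8n))^n$. The affinity of the targets in (4) is $e^{-I_n/8}$. Kernels cannot decrease affinity. Hence any relation of the form (4) forces $\limsup I_n\le I(h)$, even when $h$ is known.

For $\beta\le1/2$, let $f$ consist of triangular spikes of height $cn^{-1/2}$ and half-width $1/n$, centered at the points $j/T$. For small $c$ it lies in $\mathcal F_\beta(M)$. Since $\sum_if(i/n)^2=O(T/n)$, we have $\|P_f-P_0\|_{TV}\to0$. The corresponding targets in (4) stay a positive distance apart, so (4) fails for every kernel.

## 4. Proof of Theorem 2(a)

Fix $r$ with $r_\beta<r<\min\{r(h),2\}$. Write $g=\sqrt h$ and $I=I(h)<\infty$. For a large constant $C_1$, put
$$\gamma=C_1n^{-\beta/(2\beta+1)}L .$$
Then $n\gamma^{2r}\lesssim n^{1-r/r_\beta}$, which is a negative power of $n$.

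### 4.1 The pilot

**Lemma 5.** Suppose the noise law is known. From the observations with even indices, or from those with odd indices, one can construct $\hat f$ with the following property. With overwhelming probability, the numbers $u_i=(f-\hat f)(i/n)$ satisfy
$$|u_i|\le\gamma,\qquad|u_i-u_j|^2\le C\gamma^4|i-j|\qquad(1\le i,j\le n). \tag{15}$$

*Proof.* Let $z$ be the integer part of a sample median. The oscillation of $f$ is at most $M$. By Hoeffding's inequality, $\|f-z\|_\infty\le C_0$ with overwhelming probability, where $C_0$ depends on $M$ and the noise law. Only boundedly many integers have this property. By a union bound we may treat $z$ as one fixed such integer.

The function $\Psi(y)=E\arctan(y+\xi)$ has bounded derivatives of every order, and $\Psi'>0$. The variables $\arctan(Y_i-z)$ are bounded and independent. Their regression function $\Psi(f-z)$ has bounded $\beta$-Hölder norm.

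Use local polynomial weights with bandwidth $b_0=n^{-1/(2\beta+1)}$. On an equispaced grid these weights vanish outside the window, are bounded by $C/(nb_0)$, and reproduce polynomials of degree at most $\underline\beta$ [T, Section 1.6]. The bias is $O(b_0^\beta)$. By Hoeffding's inequality, the stochastic error is $O(L/\sqrt{nb_0})$ at all $n$ design points with overwhelming probability.

Clip the estimate to $\Psi([-C_0,C_0])$, apply $\Psi^{-1}$, and add $z$. From a countable dense subset of $\mathcal F_\beta(M)$, choose $\hat f$ to minimize, within $1/n$, the maximal distance to this estimate on the design points. For large $C_1$, we get $\|f-\hat f\|_\infty\le\gamma$.

Now $u=f-\hat f$ belongs to $\mathcal F_\beta(2M)$. Put $b=\gamma^{1/\beta}$. We claim that
$$|u(x)-u(y)|\le C\gamma(|x-y|/b)^{1/2}.$$
This is clear if $|x-y|\ge b$. If $|x-y|<b$ and $\beta\le1$, it follows from the Hölder condition. If $\beta>1$, take the Taylor polynomial $p$ of $u$ on an interval of length $b$. There $|p|\le C\gamma$ and $|u'-p'|\le C\gamma/b$. Markov's inequality for polynomials gives $|u'|\le C\gamma/b$, which proves the claim.

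Since $nb\ge\gamma^{-2}$, inequality (15) follows. ∎

### 4.2 Trimming the noise

The function $g$ is locally absolutely continuous, and $g'=0$ almost everywhere on $\{g=0\}$. The score $\psi=-2g'/g$ satisfies $E\psi(\xi)=0$ and $E\psi(\xi)^2=I$. Put
$$R_t(x)=\int_{-t}^t|g'(x+y)-g'(x)|\,dy .$$
Since $g'\in H^{r-1}$, we have $\|g'(\cdot+y)-g'\|_2\le C|y|^{r-1}$. Therefore
$$\|R_t\|_2\le Ct^r,\qquad|g(x-u)-g(x)+ug'(x)|\le R_t(x)\quad(|u|\le t). \tag{16}$$

Nonnegativity of $g$ now controls the tails of the score. Suppose $|\psi(x)|\ge4/t$, that is, $t|g'(x)|\ge2g(x)$. Taking $u=t\operatorname{sign}g'(x)$ in (16) gives $R_t(x)\ge t|g'(x)|/2$. Since $\psi^2h=4g'^2$, it follows that for all $y>0$,
$$E\psi^21\{|\psi|>y\}\le Cy^{2-2r},\qquad E\psi^41\{|\psi|\le y\}\le Cy^{4-2r}. \tag{17}$$
The second bound follows by integrating the first against $2y\,dy$.

Let $\eta=L^{-6}$ and define
$$G=\{x:\ g(x)>0,\ \gamma|\psi(x)|\le\eta,\ R_\gamma(x)\le\eta g(x)\}.$$
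By (16), (17) and Markov's inequality, $\int_{G^c}h\lesssim\gamma^{2r}$. Splitting according to whether $|\psi|>\eta/\gamma$ then gives $\int_{G^c}\psi^2h\lesssim\gamma^{2r-2}$. Consequently, for $|u|\le\gamma$,
$$\pi_u:=\int_{G^c}h(x-u)\,dx\le3\int_{G^c}(g^2+\gamma^2g'^2+R_\gamma^2)\lesssim\gamma^{2r}. \tag{18}$$

Let $H_u$ be the law of $\xi+u$. Put $\nu_u=H_u(\cdot\mid G)$, $\nu=\nu_0$, and $\ell_u=d\nu_u/d\nu$. On $G$, inequality (16) gives $g(x-u)/g(x)=1+u\psi/2+O(R_\gamma/g)$. Hence
$$\log\ell_u=u\psi+O(R_\gamma/g+\gamma^2\psi^2)+O^*(\gamma^{2r}).$$
By (16) and (17),
$$|\log\ell_u|\le C\eta,\qquad\nu(\log\ell_u-u\psi)^2\lesssim\gamma^{2r}. \tag{19}$$

The bounds on $G^c$ also give $|\nu\psi|\lesssim\gamma^{2r-1}$ and $|\operatorname{Var}_\nu\psi-I|\lesssim\gamma^{2r-2}$. Let
$$s=(\psi-\nu\psi)/(\operatorname{Var}_\nu\psi)^{1/2}.$$
Then $\nu(\psi-\sqrt I s)^2\lesssim\gamma^{4r-4}$. Since $4r-2\ge2r$, we conclude that
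$$\nu(\log\ell_u-\sqrt I\,us)^2\lesssim\gamma^{2r},\qquad\kappa=\nu s^4\lesssim\gamma^{2r-4}. \tag{20}$$

### 4.3 Local equivalence

Consider the indices of one parity, renumbered consecutively, and a vector $u$ satisfying (15). Let $m$ be the largest power of two with $m\gamma^2\le\eta^2$. Put $v_i=\sqrt I\,u_i$.

By (8) and (15), $\mathcal E(v)\lesssim n\gamma^4$. By (20),
$$V\lesssim n\gamma^{2r}+\gamma^{2r-4}\,n\gamma^4\lesssim n\gamma^{2r}.$$
Together with (19) and the choice of $m$, this verifies the conditions of Proposition 4. We obtain kernels in both directions between $\bigotimes\nu_{u_i}$ and $\bigotimes N(u_i,1/I)$. They do not depend on $u$.

It remains to pass between $H_u$ and $\nu_u$. Let $S$ be the kernel that keeps an observation in $G$ and replaces any other observation by a fresh draw from $\nu$. Since $\nu\le2\nu_u$,
$$SH_u=(1-\pi_u)\nu_u+\pi_u\nu\le(1+\pi_u)\nu_u .$$
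In the other direction, $\nu_u\le(1-\pi_u)^{-1}H_u$. Taking products and using (18),
$$\bigotimes SH_{u_i}\preceq\bigotimes\nu_{u_i}\preceq\bigotimes H_{u_i}.$$

Composition gives kernels $K,K'$, not depending on $u$, such that
$$K\bigotimes H_{u_i}\preceq\bigotimes N(u_i,1/I),\qquad K'\bigotimes N(u_i,1/I)\preceq\bigotimes H_{u_i}. \tag{21}$$
Both total variation errors are $O^*(\sqrt{n\gamma^{2r}})$.

### 4.4 Globalization

Let $X_i\sim N(f(i/n),1/I)$ be independent of each other and of $Y$. Consider the three experiments
$$(Y_{\rm odd},Y_{\rm even}),\qquad(Y_{\rm odd},X_{\rm even}),\qquad(X_{\rm odd},X_{\rm even}).$$
Adjacent experiments share one half of their data. To pass between them in either direction, keep the shared half and compute $\hat f$ from it by Lemma 5. Subtract $\hat f$ from the other half, apply the appropriate kernel in (21), and add $\hat f$ back. The halves are independent, so (F2) gives the relation $\preceq$ for each of these four passages.

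By (F4), the last experiment is exactly equivalent to $Q_{\bar f,I}$, where $\bar f$ is the step function with values $f(i/n)$. Moreover,
$$nI\|f-\bar f\|_2^2\le Cn^{1-2\min(\beta,1)}\lesssim n\gamma^{2r}.$$
Now (F3) and (F1) give both asserted relations.

The total variation errors add up to $O^*(n^{-(r/r_\beta-1)/2})$. Applying this with a slightly larger $r$ absorbs the logarithms. ∎

## 5. Proof of Theorem 2(b) and (c)

For (c), take $f_n(x)=cn^{-1/2}\sin(\pi nx)$. For small $c$ it belongs to $\mathcal F_\beta(M)$. We have $P_{f_n}=P_0$, while $\|Q_{f_n,J}-Q_{0,J}\|_{TV}$ is a positive constant.

For (b), let $\beta>1/2$ and suppose that
$$\sup_f\|K_n'Q_{f,J}-P_f\|_{TV}\to0. \tag{22}$$
Fix $1<r<r_\beta$. We show that $r(h)\ge r$, which proves (b). No regularity of $h$ is assumed. Write $g=\sqrt h$ and $\Delta_tF=F(\cdot+t)-F$.

### 5.1 A submodel

Fix an integer $k\ge2$ with $k(r_\beta-r)>1/\beta$. Fix $\phi\in C_c^\infty(0,1)$ equal to $1$ on $[1/4,3/4]$. For $t\downarrow0$, put
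$$n=\lceil t^{-2r}\rceil,\qquad B=\lfloor c_0t^{-1/\beta}\rfloor,\qquad f_\theta(x)=\sum_{b=1}^B\theta_b\,\phi(Bx-b+1).$$
For small $c_0$, we have $f_\theta\in\mathcal F_\beta(M)$ whenever $\|\theta\|_\infty\le kt$.

On the plateau of each bump, choose $m=\lfloor n/(2B)\rfloor$ design points. Then $m\to\infty$ and $mB\asymp n$. The chosen observations in bump $b$ are i.i.d. with density $h(\cdot-\theta_b)$.

In the white noise submodel, a sufficient statistic consists of independent variables
$$Z_b\sim N(\lambda\theta_b/t,1),\qquad\lambda=t\|\phi\|_2\sqrt{nJ/B}\asymp t^{r_\beta-r}.$$
In particular, $\lambda\sqrt{\log B}\to0$ and $B\lambda^k\to0$.

Compare $\theta=0$ with $\theta=(t,0,\dots,0)$. The Gaussian laws merge in total variation. By (22), so do the regression laws. Hence $(1-\frac12\|\Delta_tg\|_2^2)^m\to1$, that is,
$$m\|\Delta_tg\|_2^2\to0. \tag{23}$$

### 5.2 Informative single observations are rare

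Write $h_j(x)=h(x+jt)$. We claim that for every $\varepsilon\in(0,1)$ and all $t>0$,
$$\int\max(h_0,h_1)\,1\{\max(h_0,h_1)>(1+\varepsilon)\min(h_0,h_1)\}\le C_\varepsilon t^{2r}. \tag{24}$$
The integral is at most $2$, so only small $t$ matter.

Fix $\sigma\in\{-1,1\}$ and let
$$A=\{x:h(x-\sigma t)>(1+\varepsilon)h(x)\},\qquad p=\int_Ah(x-\sigma t)\,dx .$$
It suffices to show $np=O(1)$ for both signs. Suppose instead that $np\to\infty$ along a sequence $t\downarrow0$.

Give the $\theta_b$ independent uniform priors on $\{0,\sigma t\}$. Consider the problem of selecting one index $b$ with $\theta_b=\sigma t$.

In white noise the posterior log odds are $\sigma\lambda Z_b-\lambda^2/2$. Their maximal absolute value tends to zero in probability. Every rule therefore succeeds with probability at most $1/2+o(1)$.

In the regression model, inspect $m'=\min\{m,\lceil\varepsilon/p\rceil\}$ chosen observations in each bump. Mark the bump if one of them lies in $A$. Let $q_1$ and $q_0$ be the probabilities of a mark when $\theta_b=\sigma t$ and $\theta_b=0$. Since $(m'-1)p\le\varepsilon$, the Bonferroni inequalities give
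$$q_1\ge(1-\varepsilon/2)m'p,\qquad q_0\le m'p/(1+\varepsilon).$$
Also $Bq_1\ge\frac12\min\{Bmp,B\varepsilon\}\to\infty$, so some bump is marked with probability tending to one.

Selecting the first marked bump succeeds with probability $q_1/(q_0+q_1)-o(1)$. Since $(1-\varepsilon/2)(1+\varepsilon)>1$, this exceeds $1/2$ by a fixed amount. This contradicts (22) and proves (24).

### 5.3 High-order differences of $h$ are small

We next claim that for all $t>0$, with $0/0=0$,
$$\int\frac{(\Delta_t^kh)^2}{\max_{0\le j\le k}h_j}\le Ct^{2r}. \tag{25}$$
The integral is bounded uniformly in $t$, so again only small $t$ matter.

For $i=0,1$, let $\mu_i$ give mass $2^{1-k}\binom kj$ to $-jt$, for each $0\le j\le k$ with $j\equiv i\pmod 2$. Consider the two priors $\mu_i^{\otimes B}$.

Let $\varphi$ be the standard normal density. The two mixture densities of $Z_b$ differ in $L^1$ by
$$2^{1-k}\|\Delta_\lambda^k\varphi\|_1\le C\lambda^k .$$
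Since $B\lambda^k\to0$, the two Gaussian mixtures merge in total variation. By (22), so do the two regression mixtures.

Define
$$\bar h_i=h*\mu_i,\qquad w=\frac{\bar h_0-\bar h_1}{\bar h_0+\bar h_1},\qquad\delta=\int w^2(\bar h_0+\bar h_1).$$
Let $S$ be the sum of $w(Y)$ over the $mB$ chosen observations. Its means under the two mixtures differ by $mB\delta$.

For $0\le j\le k$ we have $\int w^2h_j\le2^k\delta$. By Cauchy–Schwarz and (23),
$$\Big(\int w(h_j-h_0)\Big)^2\le C\delta\,\|g(\cdot+jt)-g\|_2^2\le C\delta/m .$$
The bumps are independent under each mixture. Decomposing the variance in each bump according to $\theta_b$ gives
$$\operatorname{Var}S\le B\{Cm\delta+Cm^2\delta/m\}\le CmB\delta .$$
If $mB\delta\to\infty$ along a sequence $t\downarrow0$, Chebyshev's inequality yields a consistent test between the mixtures. This is impossible, so $\delta=O(1/n)=O(t^{2r})$.

Finally, $\bar h_0-\bar h_1=\pm2^{1-k}\Delta_t^kh$ and $\bar h_0+\bar h_1\le2\max_jh_j$. This proves (25).

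### 5.4 Smoothness of the square root

**Lemma 6.** Let $1<r<2$ and $k\ge2$. If a density $h$ satisfies (25), and satisfies (24) for every $\varepsilon\in(0,1)$, then $\|\Delta_t^2g\|_2\le Ct^r$ for all $t>0$.

*Proof.* Put $q=h^{1/4}$, $g_j=h_j^{1/2}$ and $q_j=h_j^{1/4}$. For $\tau>0$, define
$$a_j=\sup_{t\ge\tau}t^{-r}\|\Delta_t^jg\|_2,\qquad b_j=\sup_{t\ge\tau}t^{-r/2}\|\Delta_t^jq\|_4 .$$
These are finite because $g\in L^2$ and $q\in L^4$. No constant below depends on $\tau$, and only $C_\varepsilon$ depends on $\varepsilon$.

*Lowering the order of differences.* The identity $\Delta_{2t}^j=(2+\Delta_t)^j\Delta_t^j$ gives, in any $L^p$ norm,
$$\|\Delta_t^jF\|\le2^{-j}\|\Delta_{2t}^jF\|+C\|\Delta_t^{j+1}F\|.$$
Thus $a_j\le2^{r-j}a_j+Ca_{j+1}$ and $b_1\le2^{r/2-1}b_1+Cb_2$. Since $r<2$,
$$a_2\le Ca_k,\qquad b_1\le Cb_2. \tag{26}$$

*Bounding $a_k$.* Let $\bar g=\max_{0\le j\le k}g_j$. Insert $h_j=\bar g^2+2\bar g(g_j-\bar g)+(g_j-\bar g)^2$ into the alternating sum that defines $\Delta_t^kh(x)$. This gives
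$$2\bar g\,|\Delta_t^kg|\le|\Delta_t^kh|+2^k\max_j(g_j-\bar g)^2 .$$
Moreover,
$$(g_j-\bar g)^2\le4\bar g\Big(\sum_{i<k}|q_{i+1}-q_i|\Big)^2 .$$
Where $\bar g=0$, we have $\Delta_t^kg=0$. Elsewhere, divide by $\bar g$. Taking $L^2$ norms and using (25), we obtain
$$a_k\le C(1+b_1^2). \tag{27}$$

*Bounding $b_2$.* Put $y=q_0-q_1$ and $z=q_2-q_1$. Then
$$\Delta_t^2q=y+z,\qquad\Delta_t^2g=2q_1(y+z)+y^2+z^2 .$$
On the set where $\max(|y|,|z|)\le\varepsilon q_1$,
$$(y+z)^2\le2\varepsilon q_1|y+z|\le\varepsilon\big(|\Delta_t^2g|+y^2+z^2\big).$$

Off this set, suppose first that $|y|\ge|z|$. Then $|q_0-q_1|>\varepsilon q_1$, so $\max(h_0,h_1)>(1+\varepsilon)\min(h_0,h_1)$. Also $(y+z)^4\le16\max(h_0,h_1)$. The case $|z|>|y|$ is the same with $h_1,h_2$ in place of $h_0,h_1$. By (24), the integral of $(y+z)^4$ off the set is at most $C_\varepsilon t^{2r}$.

Combining the two regions,
$$b_2^2\le\varepsilon(a_2+2b_1^2)+C_\varepsilon. \tag{28}$$

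Inequalities (26)–(28) give $b_1^2\le C\varepsilon(1+b_1^2)+C_\varepsilon$. Choose $\varepsilon$ with $C\varepsilon\le1/2$. Then $b_1$, and hence $a_2$, is bounded independently of $\tau$. Let $\tau\downarrow0$. ∎

By Lemma 6 and Plancherel's theorem,
$$\int_{1\le t|\zeta|\le2}|\hat g(\zeta)|^2\,d\zeta\le Ct^{2r}.$$
Summing over dyadic $t$ shows that $g\in H^{r'}$ for every $r'<r$. Hence $r(h)\ge r$. Since $r\in(1,r_\beta)$ was arbitrary, (22) forces $r(h)\ge r_\beta$. This proves Theorem 2(b). ∎
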